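\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{The Price of Variance Reduction for Relatively Smooth Finite Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether variance reduction survives when the $n$ convex functions of a finite sum are $L$-smooth relative to a kernel $h$, rather than in a norm. First, we show that in general it does not. On a domain of Bregman radius $\Delta$, every randomized algorithm needs $\Omega(nS)$ oracle calls in the worst case to reach accuracy $\epsilon$, where $S=L\Delta/\epsilon$. This holds even if the algorithm knows $h$ completely, and it makes the full-batch Bregman gradient method optimal. Next, we show that the obstruction is a weak one. If the Hessian of $h$ varies by a factor of at most $\Gamma$ over the domain, then $\cO(n\ln S+S\ln(\Gamma S))$ calls suffice, whereas earlier variance-reduced bounds are polynomial in $\Gamma$. Lastly, we show that the logarithm is the true price: for $n\le S$ and $\Gamma\ge S^{20}$, the optimal complexity is $\Theta(S\min\{n,\ln\Gamma\})$. Analogous bounds hold under relative strong convexity.
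\end{abstract}

\section{Introduction}

Many estimation tasks take the form of a finite sum over a convex set,
\begin{align}\label{eq:problem}
\min_{x\in K}\; F(x)\coloneqq\frac1n\sum_{i=1}^n f_i(x).
\end{align}
Their cost is measured by the number of evaluations of individual functions and gradients that it takes to find $\hat x\in K$ with $\bE[F(\hat x)]-\min_K F\le\epsilon$. When the $f_i$ are convex with Lipschitz gradients, this cost is well understood. Variance-reduced methods such as SVRG \cite{JZ13} and SAGA \cite{DBL14} make the dependence on $n$ additive, and their accelerated versions \cite{All17} are optimal up to logarithmic factors \cite{WS16}.

In applications such as Poisson inverse problems and optimal design, however, the gradients have no useful Lipschitz constant. The standard remedy is \emph{relative smoothness} \cite{BDX11,BBT17,LFN18}. One fixes a convex \emph{kernel} $h$ and assumes that
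\begin{align}\label{eq:relative}
0\preceq\nabla^2 f_i\preceq L\nabla^2h\quad\text{for all }i,\qquad \nabla^2F\succeq\mu\nabla^2h
\end{align}
on $K$, with $\mu\ge0$. Write $D_g(u,x)\coloneqq g(u)-g(x)-\inner{\nabla g(x)}{u-x}$ for the Bregman divergence of a function $g$. Let $\Delta$ bound $D_h(\cdot,x_0)$, where $x_0$ is the initial point, and put
\[
S\coloneqq L\Delta/\epsilon,\qquad \kappa\coloneqq L/\mu .
\]
After $t$ steps, the Bregman gradient method has error at most $L\Delta/t$, and also at most $(1-1/\kappa)^tL\Delta$ if $\mu>0$ \cite[Theorem 3.1]{LFN18}. Each step evaluates all the individual functions, so the resulting complexity is
\begin{align}\label{eq:batch}
\cO(nS)\quad\text{or}\quad\cO(n\kappa\ln S).
\end{align}
For a single function the dependence on $S$ cannot be accelerated. This was shown in \cite{DTdB22} for methods that access the kernel through an oracle, and in \cite{AO26} for the entropy kernel. These results say nothing about the factor $n$.

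It is therefore natural to ask whether the products in (\ref{eq:batch}) can be turned into sums, as they can in the Euclidean case. Stochastic Bregman methods without variance reduction \cite{HR21,DEH21} require a bound on the noise. The Bregman versions of SAGA and SVRG in \cite{DEH21} shorten their steps by a gain factor which compares the curvature of the kernel at different points. The non-convex analysis of \cite{Zha24} likewise assumes that the kernel is locally well conditioned. Bregman Finito/MISO \cite{LTAP22} converges without such assumptions, but is not known to improve on (\ref{eq:batch}) in general. To our knowledge, it has remained open whether an extra assumption on the kernel is needed and, if so, how much of one.

We answer both questions in terms of the \emph{condition number of the kernel}, that is, a number $\Gamma\ge1$ with
\begin{align}\label{eq:gamma}
\nabla^2h(x)\preceq\Gamma\,\nabla^2h(x')\qquad\text{for all }x,x'\in K .
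\end{align}
Bounding the gain factor through (\ref{eq:gamma}), or reducing to the Euclidean case, costs a power of $\Gamma$. This is a heavy loss, since relative smoothness is of interest exactly when $\Gamma$ is huge. We show that the correct cost is $\ln\Gamma$.

Our starting point is a reduction of Arjevani \cite{Arj17}, who showed that variance reduction fails when the oracle hides the index of the function it returns (see also \cite{ABRW12}). In that reduction the individual functions record tosses of a coin, an accurate solution reveals the bias of the coin, and each oracle call is worth only one toss. We show that a badly conditioned kernel can play the part of the hidden indices. It lets each individual function record one toss of each of a great many coins, and it lets us pose a new coin problem whenever the previous one has been solved. Posing hidden problems in sequence is a standard device in oracle complexity \cite{WS16}. Tables of biased signs spread over the individual functions were recently used in this way for non-convex Euclidean sums \cite{PTJ26}.

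Our results, section by section, are as follows.
\begin{itemize}
\item In Section \ref{sec:lower}, we prove the lower bounds $\Omega(n+S\min\{n,\ln\Gamma\})$ for $\mu=0$ and $\Omega(n+\kappa\min\{n,\ln\Gamma\}\ln(\mu\Delta/\epsilon))$ for $\mu>0$, whenever $\Gamma\ge S^{20}$. They apply to all randomized algorithms, with a separable kernel that is known in advance. Hence (\ref{eq:batch}) cannot be improved under (\ref{eq:relative}) alone.

\item In Section \ref{sec:kernel}, we introduce the \emph{anchored kernel}, an average of dilations of $h$ about the snapshot point of SVRG. It supplies a substitute for the Euclidean variance bound, and it exceeds $D_h$ by only a logarithmic factor.

\item In Sections \ref{sec:epoch} and \ref{sec:restart}, we use this kernel to obtain the upper bounds $\cO(n\ln S+S\ln(\Gamma S))$ for $\mu=0$ and $\cO((n+\kappa\ln(2\Gamma\kappa))\ln S)$ for $\mu>0$.

\item In Section \ref{sec:tight}, we combine the two sides and list the regimes in which they agree up to absolute constants.
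\end{itemize}

\section{The Importance of Kernel Conditioning}\label{sec:lower}

We begin by fixing what an algorithm knows and what it is charged for. All constants hidden in $\cO$, $\Omega$ and $\Theta$ are absolute.

\begin{definition}[Problem Class]\label{def:class}
A geometry consists of a compact convex set $K\subset\reals^d$, a point $x_0\in K$, and a kernel $h$ which is $C^2$ near $K$ with $\nabla^2h\succ0$ on $K$. It has radius at most $\Delta$ if $D_h(u,x_0)\le\Delta$ for all $u\in K$, and condition number at most $\Gamma$ if (\ref{eq:gamma}) holds. An instance consists of functions $f_1,\dots,f_n$ which are $C^2$ near $K$ and satisfy (\ref{eq:relative}).

An algorithm is given the geometry and the parameters $n,L,\mu,\Delta,\Gamma,\epsilon$. It makes adaptive, possibly randomized, oracle calls $(i,x)\in[n]\times K$, each of which returns $f_i(x)$ and $\nabla f_i(x)$. It then outputs a point of $K$. The complexity of the class is the least $N$ such that, for every such geometry in any dimension, some algorithm making at most $N$ calls has expected error at most $\epsilon$ on every instance.
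\end{definition}

Computations that involve only $h$ and $K$, such as mirror steps, are free. We now reduce the task of finding a path of biased coins to the minimization of a finite sum.

First, we define the geometry. Fix integers $T,B\ge2$ and a number $\nu\in[0,1/8]$, and set
\[
w_l\coloneqq(1-4\nu)^{l-1},\qquad \omega\coloneqq w_T,\qquad \tau\coloneqq\frac{\omega}{16TB}.
\]
Consider a graph with levels $0,\dots,T$, each having vertex set $[B]$. For $l\in[T]$, \emph{layer} $l$ consists of the $B^2$ edges $(l,a,b)$ leading from vertex $a$ of level $l-1$ to vertex $b$ of level $l$. An edge $e$ of layer $l$ has weight $w_e\coloneqq w_l$. Let $K$ be the set of non-negative flows $p=(p_e)$ that start at vertex $1$ of level $0$, are conserved at levels $1,\dots,T-1$, and have value $v(p)\le1$. Here $v$ is the linear function that sums the coordinates of layer $1$. Every layer thus carries a total flow of $v(p)$. We take $x_0=0$.

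Let $\psi$ be a $C^\infty$ function with $\psi=0$ on $(-\infty,\tau]$, $\psi'=1$ on $[2\tau,\infty)$, and $0\le\psi''\le2/\tau$. Then $s-2\tau\le\psi(s)\le s$ for $s\ge0$. With $\chi(s)\coloneqq s^2/2+\psi(s)$, and for a table of bits $\xi_{i,e}\in\{0,1\}$, define
\begin{align}\label{eq:instance}
h(p)\coloneqq\sum_e w_e\chi(p_e),\qquad
f_i(p)\coloneqq-v(p)+2\sum_e w_e\,\xi_{i,e}\,\psi(p_e)+\nu h(p).
\end{align}
The kernel does not depend on the table, and $\nu\nabla^2h\preceq\nabla^2f_i\preceq3\nabla^2h$. Since $\chi(s)\le3s/2$ on $[0,1]$ and $1\le\chi''\le1+2/\tau$, the radius and the condition number are at most
\begin{align}\label{eq:parameters}
\frac32\sum_{l=1}^Tw_l\qquad\text{and}\qquad\frac{33TB}{\omega},
\end{align}
respectively.

Next, we draw the table. We regard each edge $e$ as a coin, and $\xi_{1,e},\dots,\xi_{n,e}$ as its tosses. Assume that
\begin{align}\label{eq:largeB}
B\ge(64T^3/\omega)^4,
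\end{align}
and let
\[
k\coloneqq\Big\lfloor\min\Big\{\frac n{16},\frac{\log_2B}{8}\Big\}\Big\rfloor,\qquad
q\coloneqq\begin{cases}B^{-1/(2k)}&k\ge1,\\0&k=0.\end{cases}
\]
Note that $q\le1/16$. Set $a_0=1$ and draw $a_1,\dots,a_T$ independently and uniformly from $[B]$. The edges $e_l\coloneqq(l,a_{l-1},a_l)$ are \emph{planted}, and all their tosses equal $0$. All other tosses are independent, and equal $0$ with probability $q$.

Call $(l,a_{l-1},b)$ a \emph{side edge} if $b\ne a_l$, and call the table \emph{typical} if at least half of the tosses of every side edge equal $1$. If $k=0$, the table is always typical. If $k\ge1$, a given side edge violates the requirement with probability at most
\[
2^nq^{n/2}=(4q)^{n/2}\le q^{n/4}\le q^{4k}=B^{-2}.
\]
There are fewer than $TB$ side edges, so
\begin{align}\label{eq:typical}
\bP(\text{the table is not typical})\le T/B\le1/4 .
\end{align}

We now show that, for a typical table, an accurate solution must use the last planted edge. Let $p^*$ be the unit flow along the planted path. For $p\in K$, let $o_l$ be the total flow on the side edges of layer $l$. The flow leaving vertex $a_{l-1}$ of level $l-1$ is $p_{e_l}+o_l$. It equals $v(p)$ for $l=1$, and is at least $p_{e_{l-1}}$ for $l>1$. Hence
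\begin{align}\label{eq:leak}
1-p_{e_l}\le1-v(p)+\sum_{j\le l}o_j .
\end{align}
A side edge $e$ contributes at least $w_e\psi(p_e)\ge w_e(p_e-2\tau)$ to $F(p)$. A planted edge contributes $\nu w_e\chi(p_e)$, and all remaining edges contribute non-negative amounts. Since $\chi'\le2$ on $[0,1]$, we get
\begin{align}
F(p)-F(p^*)&\ge1-v(p)+\sum_lw_lo_l-2\nu\sum_lw_l(1-p_{e_l})-2\tau BT\nonumber\\
&\stackrel{(a)}{\ge}\frac12\Big(1-v(p)+\sum_lw_lo_l\Big)-\frac\omega8
\;\stackrel{(b)}{\ge}\;\frac\omega2(1-p_{e_T})-\frac\omega8 .\label{eq:gap}
\end{align}
Here $(a)$ uses (\ref{eq:leak}) together with $\nu\sum_{l\ge j}w_l\le w_j/4$, and $(b)$ uses $\omega\le w_l\le1$ and (\ref{eq:leak}) for $l=T$. In particular, if $p_{e_T}\le\tau$, then the error of $p$ is at least $\omega/4$.

Lastly, we bound the speed at which the planted path can be found. Say that a point $p$ \emph{sees} the edge $e$ if $p_e>\tau$. A point of $K$ sees fewer than $1/\tau$ edges of each layer. The value and all derivatives of $f_i$ at $p$ are determined by the tosses $\xi_{i,e}$ of the edges that $p$ sees. We may therefore let the oracle return these tosses. Consider an algorithm that makes fewer than $(T-1)(k+1)$ calls. Fix its internal randomness, count its output as one more call, and divide the calls into consecutive \emph{stages} $j=1,\dots,T-1$ of at most $k+1$ calls each.

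A call in stage $j$ is \emph{early} if it sees some $e_l$ with $l>j$. Let $\cE_s$ be the event that call $s$ is the first early call, and let $j$ be the stage of that call. The event $\cE_s$ is determined by the path and by the first $s-1$ answers. On $\cE_s$, these answers contain no toss of $e_{j+1},\dots,e_T$. They contain at most $k$ tosses of $e_j$, because $e_j$ was not seen before stage $j$.

Let $\bP'$ be the law obtained by drawing the path as before but planting only $e_1,\dots,e_{j-1}$. Under either law, given the path, the probability of a sequence of answers is a product with one factor for each distinct toss revealed. On $\cE_s$ the two products can differ only in the factors that belong to $e_j$. Such a factor is $1$ under $\bP$ and $q$ under $\bP'$ if the toss is $0$, and it vanishes under $\bP$ otherwise. Consequently,
\[
\bP(\cE_s)\le\sqrt B\;\bP'(\cE_s),
\]
since $q^{-k}=\sqrt B$ for $k\ge1$ and there are no such factors for $k=0$.

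Under $\bP'$, call $s$ is independent of $a_j,\dots,a_T$, and each $e_l$ with $l>j$ is uniform over the $B^2$ edges of its layer. Hence $\bP'(\cE_s)\le T/(\tau B^2)$. Summing over $s$, and using $k+1\le B^{1/4}$ and (\ref{eq:largeB}), we obtain
\[
\bP(\text{some call is early})\le\frac{T^2(k+1)}{\tau B^{3/2}}
=\frac{16T^3(k+1)}{\omega\sqrt B}\le\frac14 .
\]
If no call is early, then the output does not see $e_T$. By (\ref{eq:typical}) and (\ref{eq:gap}), its error is thus at least $\omega/4$ with probability at least $1/2$. Averaging over the internal randomness proves the following.

\begin{lemma}\label{lem:coins}
Assume (\ref{eq:largeB}). Every algorithm that makes fewer than $(T-1)(k+1)$ oracle calls has expected error at least $\omega/8$ on some instance of the form (\ref{eq:instance}).
\end{lemma}

It remains to choose the parameters.

\begin{theorem}\label{thm:lower}
Let $S\ge100$ and $\Gamma\ge S^{20}$. The complexity of the class in Definition \ref{def:class} is
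\begin{enumerate}
\item $\Omega\big(n+S\min\{n,\ln\Gamma\}\big)$, if $\mu=0$;
\item $\Omega\big(n+\kappa\min\{n,\ln\Gamma\}\ln(\mu\Delta/\epsilon)\big)$, if $\mu>0$, $\kappa\ge24$ and $\epsilon\le\mu\Delta/100$.
\end{enumerate}
\end{theorem}

\begin{proof}
The term $n$ is standard and is proved in Lemma \ref{lem:n}, Appendix \ref{sec:technical}. For the other term, we choose $T$ and $\nu$ below so that $2\le T\le S/37$ and $1/\omega\le S$, and we set $B=\lfloor\Gamma/S^2\rfloor$. Then $33TB/\omega\le\Gamma$ and $B\ge S^{16}\ge(64T^3/\omega)^4$. Also $B\ge\sqrt\Gamma$, so that $k+1=\Omega(\min\{n,\ln\Gamma\})$.

Let $\Delta_0$ be an upper bound on the radius in (\ref{eq:parameters}). Multiply $h$ by $\Delta/\Delta_0$, and each $f_i$ by $L\Delta/(3\Delta_0)$. The new instance has radius at most $\Delta$ and condition number at most $\Gamma$, and it satisfies (\ref{eq:relative}) with constants $L$ and $\nu L/3$. The error in Lemma \ref{lem:coins} becomes $L\Delta\omega/(24\Delta_0)$.
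\begin{enumerate}
\item Take $\nu=0$, $T=\lfloor S/37\rfloor$ and $\Delta_0=3T/2$. Then $\omega=1$, the error is $L\Delta/(36T)>\epsilon$, and $T-1=\Omega(S)$.

\item Take $\nu=3/\kappa$ and $\Delta_0=3/(8\nu)=\kappa/8$, so that the error is $\mu\Delta\omega/3$. Put $E=\mu\Delta/\epsilon$, $u=(\kappa/24)\ln(E/4)\ge1$ and $T=1+\lfloor u\rfloor$. Then $2\le T\le2u\le\kappa E/48=S/48$. Since $12/\kappa\le1/2$,
\[
\omega=(1-12/\kappa)^{T-1}\ge e^{-24u/\kappa}=4/E\ge1/S .
\]
Thus the error exceeds $\epsilon$, and $T-1\ge u/2=\Omega(\kappa\ln E)$.\qedhere
\end{enumerate}
\end{proof}

Taking $\Gamma\ge\max\{S^{20},e^n\}$ and comparing with (\ref{eq:batch}) answers the first question of the introduction.

\begin{corollary}\label{cor:none}
If the condition number of the kernel is unrestricted, the complexity of convex relatively smooth finite sums is $\Theta(nS)$ for $S\ge100$. That is, no algorithm improves on the full-batch Bregman gradient method by more than a constant factor in the worst case.
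\end{corollary}

Unlike in \cite{Arj17}, the algorithm here chooses which individual function to query. The proof also allows the oracle to return derivatives of every order. The instance has dimension $TB^2$, which is polynomial in $\Gamma$, and hence exponential in $n$ in the setting of Corollary \ref{cor:none}. The next section shows that the exponential size of $\Gamma$ cannot be avoided.

\section{Variance Reduction with Anchored Kernels}\label{sec:upper}

We now turn to the positive side. We first build a new kernel from $h$ and prove the inequality that replaces the Euclidean variance bound. We then analyze one epoch of an SVRG-type method \cite{JZ13} which takes its mirror steps in this kernel. Finally, we restart the epoch to cover both $\mu>0$ and $\mu=0$.

\subsection{The Anchored Kernel}\label{sec:kernel}

Given a snapshot point $y$, SVRG works with the residuals $\phi=D_{f_i}(\cdot,y)$. In the Euclidean case a smooth non-negative function has a small gradient wherever its value is small, so a short step cannot reduce $\phi$ by much. This is the self-bounding property used, for example, in \cite{SST10}. Its analogue for $D_h$ fails when $\Gamma$ is large. Indeed, $\phi$ may acquire a large slope somewhere between $y$ and $x$, while $h$ is nearly flat around $x$. The remedy is to transport to $x$ all the curvature that $h$ has along the segment from $y$ to $x$.

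\begin{definition}[Anchored Kernel]\label{def:anchored}
Fix $y\in K$ and $\delta\in(0,1]$, and write $x^t\coloneqq y+t(x-y)$. Define
\[
A_y(x)\coloneqq\int_0^{1/(1+\delta)}\frac{D_h(x^t,y)}{t^2(1-t)}\,dt,\qquad
H_y(x)\coloneqq D_h(x,y)+A_y(x).
\]
\end{definition}

The Hessian of the integrand is $\nabla^2h(x^t)/(1-t)$, which is bounded. Hence $A_y$ is convex and $C^2$, both $H_y$ and $\nabla H_y$ vanish at $y$, and
\begin{align}\label{eq:DA}
D_{A_y}(z,x)=\int_0^{1/(1+\delta)}\frac{D_h(z^t,x^t)}{t^2(1-t)}\,dt .
\end{align}
The new kernel is not much larger than the old one. By Lemma \ref{lem:size}, Appendix \ref{sec:technical},
\begin{align}\label{eq:size}
H_y(x)\le\Lambda\,D_h(x,y),\qquad\text{where }\Lambda\coloneqq2+\ln(2\Gamma/\delta).
\end{align}
This is where the logarithm in our bounds comes from.

\begin{lemma}\label{lem:stability}
Let $\phi$ satisfy $0\preceq\nabla^2\phi\preceq L\nabla^2h$ on $K$, with $\phi(y)=0$ and $\nabla\phi(y)=0$. Then, for all $x,z\in K$ and $\theta\in(0,1)$,
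\[
\phi(x)\le\frac{\phi(z)}{1-\theta}+\frac L\theta D_{A_y}(z,x)+\delta D_\phi(y,x).
\]
\end{lemma}

\begin{proof}
Let $a(t)=\phi(x^t)$. Then $D_\phi(y,x^t)=ta'(t)-a(t)=t^2\,(a(t)/t)'$. This quantity is non-negative, and it is non-decreasing in $t$ because its derivative is $ta''(t)$. Moreover, $a(t)/t\to0$ as $t\to0$. Substitute $t=1/(1+r)$, so that $|dr|=dt/t^2$, and put
\[
\alpha(r)\coloneqq D_\phi\big(y,x^{1/(1+r)}\big),\qquad\beta(r)\coloneqq D_\phi\big(y,z^{1/(1+r)}\big).
\]
We obtain
\begin{align}\label{eq:layers}
\phi(x)=\int_0^\infty\alpha(r)\,dr,\qquad\phi(z)=\int_0^\infty\beta(r)\,dr,\qquad
\int_0^\delta\alpha(r)\,dr\le\delta D_\phi(y,x).
\end{align}

Next, let $0<t<s\le1$ and $\lambda=t/s$, so that $z^t=(1-\lambda)y+\lambda z^s$. The Jensen gap $(1-\lambda)g(y)+\lambda g(z^s)-g(z^t)$ is the same for all functions $g$ that differ from $\phi$ by an affine function. Evaluating it for $g=D_\phi(\cdot,x^t)$ and for $g=D_\phi(\cdot,z^s)$ gives
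\[
(1-\lambda)D_\phi(y,x^t)+\lambda D_\phi(z^s,x^t)-D_\phi(z^t,x^t)=(1-\lambda)D_\phi(y,z^s)-D_\phi(z^t,z^s).
\]
Since divergences are non-negative and $D_\phi\le LD_h$, it follows that
\[
D_\phi(y,x^t)\le D_\phi(y,z^s)+\frac{L\,D_h(z^t,x^t)}{1-\lambda}.
\]
Choose $t=1/(1+r)$ and $s=1/(1+(1-\theta)r)$. Then $1-\lambda=\theta r/(1+r)=\theta(1-t)$, and so
\[
\alpha(r)\le\beta\big((1-\theta)r\big)+\frac L\theta\cdot\frac{D_h(z^t,x^t)}{1-t}.
\]
Integrating over $r\in[\delta,\infty)$ and applying (\ref{eq:DA}) and (\ref{eq:layers}) yields the claim.
\end{proof}

\subsection{One Epoch Contracts the Divergence}\label{sec:epoch}

Assume for now that $\mu>0$, and set
\[
\theta=\frac1{13},\qquad\eta=\frac\theta L,\qquad\delta=\frac{\theta}{2\Gamma\kappa},\qquad
m=\Big\lceil\frac{\Lambda\kappa}{\theta^2}\Big\rceil=\cO\big(\kappa\ln(2\Gamma\kappa)\big).
\]
Scheme 1 splits each step into a deterministic half and a stochastic half. It makes at most $n+2m$ oracle calls.

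\begin{center}
\small
\begin{tabular}{ll}
\textbf{Scheme 1}&\textsc{Anchored Epoch}\\
\hline
\textsc{Given}&A snapshot point $y\in K$\\
\textsc{Initialize}&$g=\nabla F(y)$, \ $H=H_y$, \ $z_0=y$\\
\textsc{Iterate}&for $j=1,\dots,m$\\
&\quad $x_j=\argmin_{x\in K}\{\eta(1-\theta)\inner gx+D_H(x,z_{j-1})\}$\\
&\quad Draw $i$ uniformly from $[n]$\\
&\quad $z_j=\argmin_{x\in K}\{\eta\inner{\nabla f_i(x_j)-\nabla f_i(y)}{x}+D_H(x,x_j)\}$\\
\textsc{Return}&$\hat y=x_j$, with $j$ drawn uniformly from $[m]$\\
\hline
\end{tabular}
\end{center}

The analysis goes as follows. Fix any $u\in K$. At step $j$, let $\phi=D_{f_i}(\cdot,y)$. Then $\nabla\phi=\nabla f_i-\nabla f_i(y)$ and $D_\phi=D_{f_i}$. The optimality conditions of the two mirror steps (Lemma \ref{lem:standard}, Appendix \ref{sec:technical}) give
\begin{align}
\eta(1-\theta)\inner{g}{x_j-u}&\le D_H(u,z_{j-1})-D_H(u,x_j),\label{eq:half1}\\
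\eta\inner{\nabla\phi(x_j)}{z_j-u}&\le D_H(u,x_j)-D_H(u,z_j)-D_H(z_j,x_j).\label{eq:half2}
\end{align}
We bound the inner product in (\ref{eq:half2}) from below:
\begin{align*}
\inner{\nabla\phi(x_j)}{z_j-u}
&=\phi(z_j)-\phi(u)+D_\phi(u,x_j)-D_\phi(z_j,x_j)\\
&\stackrel{(c)}{\ge}(1-\theta)\phi(x_j)-\phi(u)+D_\phi(u,x_j)-\delta D_\phi(y,x_j)
-\frac L\theta D_{A_y}(z_j,x_j)-LD_h(z_j,x_j)\\
&\stackrel{(d)}{\ge}(1-\theta)\phi(x_j)-\phi(u)+D_\phi(u,x_j)-\delta D_\phi(y,x_j)-\frac1\eta D_H(z_j,x_j).
\end{align*}
Here $(c)$ is Lemma \ref{lem:stability} together with $D_\phi\le LD_h$, and $(d)$ uses $D_H=D_h+D_{A_y}$ and $L\le L/\theta=1/\eta$. When this is substituted in (\ref{eq:half2}), the terms $D_H(z_j,x_j)$ cancel, and $z_j$ disappears from the left-hand side.

We add (\ref{eq:half1}) and take expectations. The index $i$ is independent of $x_j$, and averaging over it turns $\phi$ into $D_F(\cdot,y)$ and $D_\phi$ into $D_F$. Using the identity
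\[
\inner{g}{x_j-u}+D_F(x_j,y)-D_F(u,y)=F(x_j)-F(u),
\]
we find that
\begin{multline}\label{eq:step}
\bE\big[(1-\theta)(F(x_j)-F(u))+D_F(u,x_j)-\delta D_F(y,x_j)\big]\\
\le\theta D_F(u,y)+\frac1\eta\bE\big[D_H(u,z_{j-1})-D_H(u,z_j)\big].
\end{multline}

Two terms remain to be controlled, and relative strong convexity handles both. By Lemma \ref{lem:standard} and the choice of $\delta$,
\[
\delta D_F(y,x_j)\le2\delta L\Gamma\big(D_h(u,x_j)+D_h(u,y)\big)\le\theta\big(D_F(u,x_j)+D_F(u,y)\big).
\]
By (\ref{eq:size}) and the choice of $m$,
\[
\frac{D_H(u,z_0)}{\eta m}=\frac{H_y(u)}{\eta m}\le\theta\mu D_h(u,y)\le\theta D_F(u,y).
\]
Averaging (\ref{eq:step}) over $j$ therefore gives
\[
(1-\theta)\,\bE\big[F(\hat y)-F(u)+D_F(u,\hat y)\big]\le3\theta D_F(u,y).
\]
Since $3\theta/(1-\theta)=1/4$, we have proved the following.

\begin{lemma}\label{lem:epoch}
If $\mu>0$, Scheme 1 makes $\cO(n+\kappa\ln(2\Gamma\kappa))$ oracle calls and, for every $u\in K$, its output satisfies
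\[
\bE\big[F(\hat y)-F(u)+D_F(u,\hat y)\big]\le\tfrac14D_F(u,y).
\]
\end{lemma}

\subsection{Restarting the Epoch}\label{sec:restart}

Let $x^*$ minimize $F$ over $K$, let $y_0=x_0$, and assume $S\ge2$. If $\mu>0$, let $y_{s+1}$ be the output of Scheme 1 with snapshot point $y_s$. Apply Lemma \ref{lem:epoch} with $u=x^*$, for which both terms on the left-hand side are non-negative. As $D_F(x^*,x_0)\le L\Delta$, the expected error of $y_s$ is at most $4^{-s}L\Delta$ for $s\ge1$. Thus $\lceil\log_4S\rceil$ epochs suffice.

If $\mu=0$, we add a regularizer whose weight is halved at every restart, as in \cite{AH16}. Let
\[
\mu_s\coloneqq2^{-s}L,\qquad G_s\coloneqq F+\mu_sD_h(\cdot,x_0).
\]
The individual functions $f_i+\mu_sD_h(\cdot,x_0)$ of $G_s$ satisfy (\ref{eq:relative}) with constants $2L$ and $\mu_s$. Let $y_{s+1}$ be the output of Scheme 1 on $G_s$ with snapshot point $y_s$. We keep the comparator $u=x^*$ throughout, and put $P_s\coloneqq\bE[D_{G_s}(x^*,y_s)]$.

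We have $G_s(x)-G_s(x^*)\ge F(x)-F(x^*)-\mu_s\Delta$ and $D_{G_{s+1}}\le D_{G_s}$. Lemma \ref{lem:epoch} therefore gives
\[
\bE[F(y_{s+1})-F(x^*)]+P_{s+1}\le\tfrac14P_s+\mu_s\Delta .
\]
Since $P_0\le2\mu_0\Delta$, induction shows that the right-hand side is at most $2\mu_s\Delta=4\mu_{s+1}\Delta$ for every $s$. Hence $\lceil\log_2(4S)\rceil$ epochs suffice. Epoch $s$ costs $\cO(n+2^s\ln(2^{s+2}\Gamma))$ calls, and summing these costs yields our second theorem.

\begin{theorem}\label{thm:upper}
Let $S\ge2$. The complexity of the class in Definition \ref{def:class} is
\begin{enumerate}
\item $\cO\big(n\ln S+S\ln(\Gamma S)\big)$, if $\mu=0$;
\item $\cO\big((n+\kappa\ln(2\Gamma\kappa))\ln S\big)$, if $\mu>0$.
\end{enumerate}
\end{theorem}

The proof uses the radius bound only at $x^*$. For the usual kernels, $\ln\Gamma$ is small even when $\Gamma$ is not. For example, take Poisson losses $f_i(x)=\inner{c_i}{x}-b_i\ln\inner{c_i}{x}$, with $b_i\ge0$ and non-zero $c_i\ge0$. These satisfy (\ref{eq:relative}) for $h(x)=-\sum_j\ln x_j$ with $L=\max_ib_i$ \cite{BBT17}. On a box $[\gamma,M]^d$ one has $\Gamma=(M/\gamma)^2$, so that approaching the boundary of the orthant costs only $\ln(M/\gamma)$. Theorem \ref{thm:upper} counts oracle calls, and the mirror steps of Scheme 1 are more expensive than those of $h$. For a separable kernel on a box, each of them amounts to $d$ monotone scalar equations involving a one-dimensional integral.

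\subsection{Tight Bounds for Relatively Smooth Finite Sums}\label{sec:tight}

Suppose that $\Gamma\ge S^{20}$. If $n\le S$, then $n\ln S+S\ln(\Gamma S)=\cO(S\ln\Gamma)$. If $n\le\kappa$ and $\epsilon\le\mu\Delta/\kappa$, then $\kappa\le S$ and $\ln S\le2\ln(\mu\Delta/\epsilon)$. Taking the better of Theorem \ref{thm:upper} and (\ref{eq:batch}), and comparing with Theorem \ref{thm:lower}, we obtain the following.

\begin{theorem}\label{thm:tight}
Let $S\ge100$ and $\Gamma\ge S^{20}$. The complexity of the class in Definition \ref{def:class} is
\begin{enumerate}
\item $\Theta\big(S\min\{n,\ln\Gamma\}\big)$, if $\mu=0$ and $n\le S$;
\item $\Theta\big(\kappa\min\{n,\ln\Gamma\}\ln S\big)$, if $\kappa\ge\max\{n,100\}$ and $\epsilon\le\mu\Delta/\kappa$.
\end{enumerate}
For larger $n$, with the other conditions unchanged, the upper and lower bounds differ by a factor of at most $\cO(\ln S)$.
\end{theorem}

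Some lower bound on $\Gamma$ is needed in this statement, since $\Gamma=1$ is the Euclidean case, where acceleration is possible \cite{All17}. We have not optimized the exponent $20$, and we do not determine the transition to accelerated rates at smaller values of $\Gamma$. Our lower bound also relies on the oracle being available only on $K$, which is where Bregman methods query it.

\appendix

\section{Technical Lemmas}\label{sec:technical}

Below, $\|z\|_w^2\coloneqq z^\top\nabla^2h(w)z$.

\begin{lemma}\label{lem:size}
For all $x,y\in K$ and $\delta\in(0,1]$, we have $A_y(x)\le(1+\ln(2\Gamma/\delta))\,D_h(x,y)$.
\end{lemma}

\begin{proof}
By convexity, $D_h(x^t,y)\le tD_h(x,y)$. By Taylor's formula and (\ref{eq:gamma}), we also have
\[
D_h(x^t,y)=t^2\int_0^1(1-r)\|x-y\|^2_{x^{rt}}\,dr
\le\Gamma t^2\int_0^1(1-r)\|x-y\|^2_{x^r}\,dr=\Gamma t^2D_h(x,y).
\]
Use the second bound for $t\le1/(2\Gamma)$ and the first for larger $t$. The ratio $A_y(x)/D_h(x,y)$, for $x\neq y$, is then at most
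\[
\int_0^{1/(2\Gamma)}\frac{\Gamma\,dt}{1-t}+\int_{1/(2\Gamma)}^{1/(1+\delta)}\frac{dt}{t(1-t)}
\le1+\ln\frac1\delta+\ln(2\Gamma).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:standard}
Let $u,x,y\in K$.
\begin{enumerate}
\item If $H$ is convex and differentiable, and $x^+$ minimizes $\inner c\cdot+D_H(\cdot,x)$ over $K$, then
\[
\inner{c}{x^+-u}\le D_H(u,x)-D_H(u,x^+)-D_H(x^+,x).
\]
\item $D_h(y,x)\le2\Gamma\big(D_h(u,x)+D_h(u,y)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Optimality of $x^+$ gives $\inner{c}{x^+-u}\le\inner{\nabla H(x^+)-\nabla H(x)}{u-x^+}$. Expanding the three divergences shows that this is the first claim. For the second, Taylor's theorem provides $w\in K$ with
\[
D_h(y,x)=\tfrac12\|y-x\|_w^2\le\|u-x\|_w^2+\|u-y\|_w^2 .
\]
By Taylor's theorem again and (\ref{eq:gamma}), the last two terms are at most $2\Gamma D_h(u,x)$ and $2\Gamma D_h(u,y)$, respectively.
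\end{proof}

\begin{lemma}\label{lem:n}
For all $L\ge\mu\ge0$, $\Gamma\ge1$ and $\Delta,\epsilon>0$, the complexity of the class in Definition \ref{def:class} exceeds $n/2$.
\end{lemma}

\begin{proof}
Take $h(x)=x^2/2$, $x_0=0$ and $K=[-\rho,\rho]$, where $\rho=\sqrt{2\Delta}$. Draw an index $i^*$ and a sign $\sigma$ uniformly and independently. Let $f_i=\mu h$ for $i\ne i^*$, and let $f_{i^*}(x)=\mu h(x)-\sigma nMx$, where $M\rho=\mu\Delta+5\epsilon$. An algorithm that makes at most $n/2$ calls misses $i^*$ with probability at least $1/2$. Conditioned on this event, its output $\hat x$ is independent of $\sigma$. Hence $\sigma\hat x\le0$ with probability at least $1/4$. In that case $F(\hat x)\ge0$, whereas $F(\sigma\rho)=-5\epsilon$. The expected error is therefore at least $5\epsilon/4$.
\end{proof}

\end{document}
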